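\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Differences of subgroups below the cube root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
Let $A,\G\subseteq\F_p^*$ be multiplicative subgroups with $|\G|<p^{3/4}$, and let all nonzero differences of $A$ lie in one coset of $\G$.
We show that $|A|\ll|\G|^{25/84+o(1)}$, which improves Shkredov's exponent $1/3$.
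If $A$ is an arbitrary set, we obtain the exponent $11/36$, which is also less than $1/3$.
For almost all primes $p$ the subgroup $A$ has at most $30$ elements.
}

\section{Introduction}

Let $p$ be a prime and $\G$ a subgroup of $\F_p^*=\F_p\setminus\{0\}$.
We study sets $A\subseteq\F_p$ such that
\begin{equation}\label{f:incl}
A-A\subseteq\xi\G\sqcup\{0\}\qquad\text{for some }\xi\in\F_p^*.
\end{equation}
These are the cliques of generalized Paley graphs. They also arise in the problem of additive decompositions of subgroups.
Our starting point is the main theorem of \cite{Sh}.

\begin{theorem}[Shkredov]\label{t:Sh}
Let $A,\G\subsetneq\F_p^*$ be subgroups satisfying \eqref{f:incl}.
Then $|A|\ll|\G|^{1/3+o(1)}$ for $|\G|<p^{3/4}$, and
$|A|\ll\min\{|\G|p^{-1/2}\log^{1/2}p,\ \sqrt p\}$ for $|\G|\ge p^{3/4}$.
\end{theorem}

Later papers treated arbitrary sets $A$.
For $|\G|<p^{3/4}$ the exponents $4/9$ and $5/12+o(1)$ were obtained in \cite{Sh2} and \cite{MPRRS}, respectively.
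For all proper subgroups $\G$, Hanson and Petridis \cite{HP} proved that $|A|(|A|-1)\le|\G|$, and Cochrane \cite{Co} recently showed that $|A|<10|\G|^{2/5}$.
Inserting Lewko's Szemer\'edi--Trotter theorem \cite{Le} into the argument of \cite{Sh} gives the exponent $1/3+o(1)$ for arbitrary $A$ when $|\G|<p^{3/4}$.
None of these bounds goes below the exponent $1/3$. Our main result does.

\begin{theorem}\label{t:main}
Let $A,\G\subseteq\F_p^*$ be subgroups satisfying \eqref{f:incl}, and let $|\G|<p^{3/4}$.
Then for every $\eps>0$
$$
|A|\ll_\eps|\G|^{25/84+\eps}.
$$
\end{theorem}

Here $25/84=0.2976\ldots$\,. The exponent $1/3$ can be lowered even without any assumption on $A$.

\begin{theorem}\label{t:sets}
Let $\G\subseteq\F_p^*$ be a subgroup, $|\G|<p^{3/4}$, and let $A\subseteq\F_p$ be any set satisfying \eqref{f:incl}.
Then $|A|\ll_\eps|\G|^{11/36+\eps}$ for every $\eps>0$.
\end{theorem}

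One expects that $|A|\le|\G|^{o(1)}$. We are not able to prove this for every prime.
For almost all primes, Theorem \ref{t:main} leads to a bound of the best possible order.

\begin{theorem}\label{t:aa}
Let $\eps>0$. For all but $O_\eps(Q^{109/112+\eps})$ primes $p\le Q$, any subgroups $A,\G\subseteq\F_p^*$ satisfying \eqref{f:incl} and $|\G|<p^{3/4}$ have $|A|\le30$.
\end{theorem}

We now describe the method.
As in \cite{Sh}, inclusion \eqref{f:incl} places cross--ratios of $A$ in the set $\G\cap(1-\G)$, which has $O(|\G|^{2/3})$ elements.
In \cite{Sh} one of the four points is at infinity. A subgroup has at most $|A|^2$ such cross--ratios, so $1/3$ is the limit of that argument.

Over $\mathbb C$, Rudnev \cite{Ru} showed that $n$ points determine at least $n^{24/11-o(1)}$ cross--ratios.
He counted projective classes of quintuples, using the bound of Solymosi and Tardos \cite{ST} for rich M\"obius maps.
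Theorem \ref{t:sets} follows from his argument once we have this bound in $\F_p$.
We derive it from an estimate of Pach--Sharir type \cite{PS} for families of curves with any fixed number of parameters.

Theorem \ref{t:main} needs two further ideas.
First, we replace $A$ by $B=\{a+a^{-1}:a\in A\}$.
This set still satisfies \eqref{f:incl}, but $A$ no longer acts on it by projective maps.
Instead, $A$ supplies a fourth parameter for the incidence estimate, and so $B$ has $|B|^{7-o(1)}$ projectively distinct $7$--tuples.
Second, we bound the number of these $7$--tuples in terms of the number of cross--ratios, by counting similar triangles inside neighbourhoods in a graph.

Section \ref{s:aux} collects the tools, and Section \ref{s:curves} contains the incidence estimate.
Theorems \ref{t:sets}, \ref{t:main} and \ref{t:aa} are proved in Sections \ref{s:first}, \ref{s:main} and \ref{s:aa}, respectively.

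\section{Notation and auxiliary results}\label{s:aux}

We write $\ll$ and $\gg$ for Vinogradov's symbols and $\F$ for the algebraic closure of $\F_p$.
The following bound is due to Garc\'ia and Voloch \cite{GV}, see also \cite{HBK}.

\begin{lemma}\label{l:GV}
If $\G\subseteq\F_p^*$ is a subgroup and $|\G|<p^{3/4}$, then $|\G\cap(1-\G)|\ll|\G|^{2/3}$.
\end{lemma}

\begin{theorem}[Lewko \cite{Le}]\label{t:Lewko}
The number of incidences between $m$ points and $l$ lines in $\F_p^2$ is $O((ml)^{2/3}+m+l+ml/p)$.
\end{theorem}

\begin{corollary}\label{c:T}
Let $Y_1,Y_2\subseteq\F_p$ have at most $h$ elements each, where $2\le h\ll\sqrt p$.
Then $Y_1\times Y_2$ contains $O(h^4\log h)$ collinear triples $(P_1,P_2,P_3)$ with $P_1\ne P_2$.
\end{corollary}

Indeed, no line contains more than $h$ of the points, and for $2\le k\le h$ there are $O(h^4/k^3)$ lines with at least $k$ of them.
This is trivial for bounded $k$ and follows from Theorem \ref{t:Lewko} otherwise. It remains to sum over dyadic $k$.

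\medskip

Next we recall some facts on affine varieties over an algebraically closed field.
Write $Z(\cF)$ for the zero set of a family $\cF$ of polynomials in $s$ variables, and $I(V)$ for the ideal of $V$.
The Hilbert function $H_V(t)$ is the dimension of the space of restrictions to $V$ of polynomials of degree at most $t$.
It does not change under extension of the field.
If all components of $V$ have dimension $r$, then by Chardin's theorem \cite{Ch}
\begin{equation}\label{f:Ch}
H_V(t)\le\binom{t+r}{r}\deg V.
\end{equation}

Besides the usual B\'ezout inequality, we use its version with multiplicities, see \cite[Section 12.3]{Fu} or \cite[Proposition 3.3]{Ph}.
Let $V$ be irreducible, and let the ideal $I$ be generated by polynomials of degree at most $D$. Then
\begin{equation}\label{f:Bez}
\sum_Z\operatorname{length}(\mathcal O_{V,Z}/I\mathcal O_{V,Z})\,\deg Z\le D^b\deg V,
\end{equation}
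where $Z$ runs over the irreducible components of $V\cap Z(I)$ which have codimension $b$ in $V$ and meet the smooth locus of $V$.

The next lemma is essentially due to Chardin and Philippon \cite{CP}. We include a proof.

\begin{lemma}\label{l:CP}
Let $\cF\subseteq\F[g_1,\dots,g_s]$ consist of polynomials of degree at most $\delta$, where $\delta\ge1$, and let $1\le r\le s$.
There is $C=C(s)$ with the following properties.

{\rm(i)} If $Z$ is a union of $r$--dimensional irreducible components of $Z(\cF)$, then $H_Z(t)\gg_s t^r\deg Z$ for $t\ge C\delta$.

{\rm(ii)} If $V$ is one such component, then there are $f_1,\dots,f_{s-r}\in I(V)$ of degree at most $C\delta$ whose gradients are independent at the generic point of $V$.
\end{lemma}

\begin{proof}
We may assume that $r<s$ and that $\delta$ is an integer.
Let $h=(h_1,\dots,h_{s-r})$ be general linear combinations of members of $\cF$.
Each $r$--dimensional component $V$ of $Z(\cF)$ is then a component of $Z(h)$.
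After a general linear change of coordinates, put $E=\F(g_1,\dots,g_r)$ and $z=(g_{r+1},\dots,g_s)$.
Each $V$ corresponds to a maximal ideal of $E[z]$ which is an isolated zero of $h$ and has residue degree $\deg V$.
Let $R$ be the product of the local rings of $E[z]/(h)$ at all isolated zeros.

We claim that $R$ is spanned by monomials of degree at most $s\delta$.
To prove this we may replace $E$ by its algebraic closure.
Write $h_i(z)-h_i(w)=\sum_ja_{ij}(z,w)(z_j-w_j)$ with $\deg a_{ij}<\delta$, and consider $\beta=\det(a_{ij})$ in $R\otimes_E R$.
By Cramer's rule $(z_j-w_j)\beta=0$. Hence the map
$$
\operatorname{Hom}_E(R,E)\to R,\qquad\Lambda\mapsto(\Lambda\otimes1)\beta,
$$
is $R$--linear. A nonzero kernel would contain a simple submodule, and thus the evaluation at some isolated zero $z_0$.
But $\beta(z_0,w)$ is the determinant of a matrix expressing $h(w)$ through $w-z_0$.
By Wiebe's lemma \cite[Section 2.3]{BH} it generates the socle of the local ring at $z_0$, so it is nonzero.
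Therefore the map is bijective, and the claim follows since $\deg\beta\le s\delta$.

Return to the original field $E$.
By the claim, a quotient $R'$ of $R$ has an $E$--basis of monomials of degree at most $s\delta$.
Multiplying them by monomials in $g_1,\dots,g_r$, we see that the polynomials in $g$ of degree at most $t$ span in $R'$ an $\F$--space of dimension at least
\begin{equation}\label{f:low}
\binom{t-s\delta+r}{r}\dim_ER'\qquad(t\ge s\delta).
\end{equation}
Taking $R'$ to be the product of the function fields of the components of $Z$ gives (i).

For (ii), let $\mathfrak m\subset E[z]$ correspond to $V$.
Suppose that the elements of $I(V)$ of degree at most $t=C\delta$ do not span $\mathfrak m/\mathfrak m^2$ over the residue field.
Then they lie in an ideal $\mathfrak q$ with $\mathfrak m^2\subseteq\mathfrak q\subset\mathfrak m$ and $\dim_EE[z]/\mathfrak q=2\deg V$.
Since $\mathfrak q$ contains all $h_i$, estimate \eqref{f:low} gives $H_V(t)\ge2\binom{t-s\delta+r}{r}\deg V$.
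For large $C$ this contradicts \eqref{f:Ch}.
So $s-r$ of these elements generate $I(V)$ at the generic point, and their gradients are independent because $V$ is generically smooth.
\end{proof}

\section{On rich curves in a family}\label{s:curves}

Let $U,W\in\F[g_1,\dots,g_s,x]$ have degree at most $e$.
For $g\in\F^s$ with $W(g,x)\not\equiv0$, put $\phi_g(x)=U(g,x)/W(g,x)$.
We say that $\phi_g$ passes through $(x_0,y_0)$ if $W(g,x_0)\ne0$ and $\phi_g(x_0)=y_0$.
In this section all constants depend only on $s$ and $e$.

\begin{theorem}\label{t:rich}
There is $c>0$ such that the following holds.
Let $\cP\subset\F^2$ have at most $m$ points.
Let $\cG\subset\F^s$ be a finite set such that the rational functions $\phi_g$, $g\in\cG$, are defined and pairwise distinct, and each passes through at least $k$ points of $\cP$.
If
\begin{equation}\label{f:cond}
c^{-1}\le k\le\sqrt m\qquad\text{and}\qquad m^{s-1}\le cp\,k^{2s-3},
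\end{equation}
then $|\cG|\ll m^sk^{1-2s}\log^sm$.
\end{theorem}

These are the exponents of the theorem of Pach and Sharir \cite{PS} over $\mathbb R$.
Fixing $s-2$ points and applying Theorem \ref{t:Lewko} leads to bounds with main term $m^sk^{-s-1}$, see \cite{MW,Zhi}, and these are too weak for our purpose.
The idea of forcing a polynomial to vanish to high order in an auxiliary direction comes from \cite{Le}.
The multiplicity estimate follows the pattern of Philippon's zero estimates \cite{Ph}.

Put $\Delta=m/k^2\ge1$. Then $k\Delta^{s-1}\le cp$, and we have to prove that $|\cG|\ll k\Delta^s\log^sm$.
None of the constants below depends on $c$, so we choose $c$ last.

\begin{lemma}\label{l:step}
Let $1\le r\le s$, and let $V$ be an $r$--dimensional irreducible component of the zero set of some polynomials of degree $O(\Delta)$.
One can delete $O(k\Delta^r\deg V)$ points from $\cG\cap V$ so that the remaining set $\cG_V$ satisfies
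\begin{equation}\label{f:step}
H_{\cG_V}(t)\ll\Delta\,t^{r-1}\deg V\qquad\text{for all }t\ge\Delta.
\end{equation}
\end{lemma}

\begin{proof}
By B\'ezout's inequality $\deg V\ll\Delta^{s-r}$.
We may assume that $\cG\cap V$ contains two distinct points $g',g''$.
For $P=(x_0,y_0)\in\cP$ put $L_P(g)=U(g,x_0)-y_0W(g,x_0)$.
If $L_P$ vanishes on $V$, then $x_0$ is a root of the nonzero polynomial $U(g',x)W(g'',x)-U(g'',x)W(g',x)$.
We discard all such $P$.
Each $\phi_g$ still passes through at least $k-2e\ge k/2$ points, and these have distinct first coordinates.

\smallskip
\emph{Step 1: the auxiliary polynomial.}
Let $D=\lceil C_1k\Delta\rceil$, where $C_1$ is large.
The sum of $H_V(t)-H_V(t-e)$ over $D<t\le2D$ is at most $eH_V(2D)$.
By \eqref{f:Ch} and Lemma \ref{l:CP}, some $t$ in this range satisfies
$$
H_V(t)-H_V(t-e)\ll D^{r-1}\deg V,\qquad H_V(t)\gg D^r\deg V.
$$
Consider polynomials $G(g,x)$ modulo $I(V)$ with $\deg_gG\le t$ and $\deg_xG\le k/4$.
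They form a space of dimension $\gg kD^r\deg V$.
Multiplication by $L_P$ is injective modulo $I(V)$.
So divisibility of $G(g,x_0)$ by $L_P$ modulo $I(V)$ can be ensured by $H_V(t)-H_V(t-e)$ linear conditions.
Since $kD\ge C_1m$, there is $G$, nonzero modulo $I(V)$, which lies in all the ideals
$$
\mathfrak a_P=\bigl(I(V),\ x-x_0,\ U-y_0W\bigr)\subseteq\F[g,x],\qquad P=(x_0,y_0)\in\cP.
$$

\smallskip
\emph{Step 2: differentiation.}
Let $\nabla$ denote the gradient in $g$, put $\omega=W\nabla U-U\nabla W$, and take $f_1,\dots,f_{s-r}$ from Lemma \ref{l:CP}.
For a set $J$ of $s-r+2$ columns, let $\partial_Jh$ be the corresponding minor of the matrix with rows
$\nabla h,\ \omega,\ \nabla f_1,\dots,\nabla f_{s-r}$.
(There is no such $J$ if $r=1$.)
Each $\partial_J$ is an $\F[x]$--linear derivation. It raises the degree in $g$ by $O(\Delta)$ and the degree in $x$ by at most $2e$.

These derivations preserve the ideal generated by $I(V)$. Indeed, for $h\in I(V)$ the vector $\nabla h$ is a combination of the $\nabla f_i$ at the generic point of $V$.
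Further, for $L=U-y_0W$ we have $\omega=W\nabla L-L\nabla W$, so $L$ divides $\partial_JL$.
Hence every $\partial_J$ preserves every $\mathfrak a_P$.

Put $\mu=\lfloor k/(10es)\rfloor$, so that $k\ll\mu<p$.
Let $G'$ be obtained from $G$ by at most $r\mu$ of our derivations.
For $g\in\cG\cap V$ the polynomial $G'(g,x)$ has at least $k/2$ roots, while its degree is at most $k/4+2er\mu<k/2$. Thus
\begin{equation}\label{f:vanish}
G'(g,x)\equiv0\qquad\text{for all }g\in\cG\cap V.
\end{equation}

\smallskip
\emph{Step 3: passing to generic $x$.}
From now on we work over the algebraic closure of $\F(x)$.
Then $G$ is a nonzero function on $V$, and $\phi=U/W$ is a rational function on $V$ which takes distinct values at the points of $\cG\cap V$.
We need the following observation.

$(*)$ \emph{Let $Z\subseteq V$ be irreducible with $e\deg Z<p$. If $W\not\equiv0$ on $Z$ and $\phi|_Z$ is not constant, then $d(\phi|_Z)\ne0$.}

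Otherwise $\phi|_Z$ is a $p$th power.
For general $y$ the polynomial $U-yW$ then vanishes to order at least $p$ along a divisor which meets the smooth locus of $Z$. This contradicts \eqref{f:Bez}.

Applying $(*)$ to $V$, we find a maximal minor of the matrix with rows $\omega,\nabla f_1,\dots,\nabla f_{s-r}$ which is not identically zero on $V$.
Let $M$ be the product of this minor and $W$, so that $\deg_gM\ll\Delta$. Put $V^\circ=V\setminus Z(M)$.
At each point of $V^\circ$ the variety $V$ is smooth, and by Cramer's rule the vectors $\partial_J$ span the hyperplane $\ker d\phi$ of its tangent space.

\smallskip
\emph{Step 4: multiplicities.}
For $0\le j\le r$ let $I_j$ be the ideal generated by the derivatives of $G$ of order at most $j\mu$.
Take $g\in\cG\cap V^\circ$.
By \eqref{f:vanish} it lies in each of the $r+1$ nested sets $V\cap Z(I_j)$.
Their dimensions at $g$ belong to $\{0,\dots,r-1\}$, so two consecutive ones are equal.
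Hence, for some $j<r$, the point $g$ lies on a common irreducible component $Z$ of $V\cap Z(I_j)$ and $V\cap Z(I_{j+1})$.

Let $b\ge1$ be the codimension of $Z$ in $V$, and let $\mathfrak m$ be the maximal ideal of $\mathcal O=\mathcal O_{V,Z}$.
At the generic point of $Z$ the vectors $\partial_J$ span a subspace of the normal space of $Z$ in $V$.
Its dimension $b'$ equals $b$ if $d(\phi|_Z)\ne0$, and $b-1$ otherwise.
So we can choose $\partial_1,\dots,\partial_{b'}$ among the $\partial_J$, and $u_1,\dots,u_{b'}\in\mathfrak m$, such that $(\partial_iu_l)$ is the identity matrix modulo $\mathfrak m$.

Let $\alpha$ be a multi--index with $|\alpha|\le\mu$.
The operator $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_{b'}^{\alpha_{b'}}$ maps $I_j\mathcal O$ into $I_{j+1}\mathcal O\subseteq\mathfrak m$.
It also maps $u^\gamma\mathcal O$ into $\mathfrak m$ whenever $|\gamma|\ge|\alpha|$ and $\gamma\ne\alpha$.
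On the other hand, $\partial^\alpha u^\alpha\equiv\alpha!\not\equiv0\pmod{\mathfrak m}$.
Therefore, adjoining the monomials $u^\alpha$ to $I_j\mathcal O$ in order of decreasing degree gives a strictly increasing chain of ideals. It follows that
$$
\operatorname{length}(\mathcal O/I_j\mathcal O)\ge\binom{\mu+b'}{b'}\gg k^{b'}.
$$
The generators of $I_j$ have degree $O(k\Delta)$.
By \eqref{f:Bez}, the components $Z$ with given $j,b,b'$ satisfy
\begin{equation}\label{f:degZ}
\sum_Z\deg Z\ll k^{b-b'}\Delta^b\deg V.
\end{equation}

If $\phi$ is constant on $Z$, then $Z$ contains only one point of $\cG$, and we delete it.
By \eqref{f:degZ} we delete $O(k\Delta^r\deg V)$ points in total.
If $\phi$ is not constant on $Z$, then $b\le r-1$, and \eqref{f:degZ} gives $\deg Z\ll k\Delta^{s-1}\le cp$.
So $(*)$ applies and $b'=b$.
Thus the remaining points are covered by $V\cap Z(M)$ and, for $1\le b\le r-1$, by subvarieties of codimension $b$ and total degree $O(\Delta^b\deg V)$.
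Now \eqref{f:step} follows from \eqref{f:Ch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rich}]
We prove the following statement by induction on $r$.
If $\cF$ consists of polynomials of degree $O(\Delta)$, if $\cG'\subseteq\cG\cap Z(\cF)$, and if $Z(\cF)$ has dimension at most $r$ at each point of $\cG'$, then $|\cG'|\ll k\Delta^s\log^rm$.
The theorem is the case $r=s$, $\cF=\{0\}$. The case $r=0$ is B\'ezout's inequality.

Let $r\ge1$, and let $\cV_0$ be the family of $r$--dimensional components of $Z(\cF)$.
Its total degree is $\deg\cV_0\ll\Delta^{s-r}$.
By Lemma \ref{l:step}, after deleting $O(k\Delta^s)$ points we may assume that $\cG'\cap V\subseteq\cG_V$ for all $V\in\cV_0$.

Put $t=\lceil C_2\Delta\rceil$, where $C_2$ is large.
Given $\cV_i$, let $\cF_i$ be the space of polynomials of degree at most $t$ which vanish on $\cG_V$ for all $V\in\cV_i$.
Let $\cV_{i+1}$ consist of those $V\in\cV_i$ which lie in $Z(\cF_i)$.
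By Lemma \ref{l:CP} and \eqref{f:step},
$$
t^r\deg\cV_{i+1}\ll H_{\bigcup\cV_{i+1}}(t)\le\sum_{V\in\cV_i}H_{\cG_V}(t)\ll\Delta\,t^{r-1}\deg\cV_i.
$$
Hence $\deg\cV_{i+1}\le\frac12\deg\cV_i$, and $\cV_i$ is empty after $O(\log m)$ steps.
Note that $\cF_0\subseteq\cF_1\subseteq\cdots$. So the only members of $\cV_0$ inside $Z(\cF_i)$ are those of $\cV_{i+1}$.

Let $g\in\cG'$. If $g$ lies on no member of $\cV_0$, then $Z(\cF)$ has dimension less than $r$ at $g$.
Otherwise take the largest $i$ such that $g$ lies on a member of $\cV_i$.
Then $g\in Z(\cF\cup\cF_i)$, and this set has dimension less than $r$ at $g$.
We have split $\cG'$ into $O(\log m)$ parts, and the induction hypothesis applies to each of them.
\end{proof}

\section{First results}\label{s:first}

For distinct points of the projective line, let
$$
[a,b,c,x]=\frac{(x-b)(c-a)}{(x-a)(c-b)}
$$
be the image of $x$ under the M\"obius map which sends $a,b,c$ to $\infty,0,1$.
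For $B\subseteq\F_p$, let $C[B]$ be the set of cross--ratios of quadruples of distinct elements of $B$.
If $B-B\subseteq\xi\G\sqcup\{0\}$, then $C[B]\subseteq\G$. Also $1-[a,b,c,x]=[a,c,b,x]$.
So for $|\G|<p^{3/4}$ Lemma \ref{l:GV} gives
\begin{equation}\label{f:C}
|C[B]|\le|\G\cap(1-\G)|\ll|\G|^{2/3}<\sqrt p.
\end{equation}

Let $\mathbf b$ be an ordered $j$--tuple of distinct elements of $B$, where $j\ge3$.
Denote by $\nu(\mathbf b)$ the number of tuples in $B^j$ which are equivalent to $\mathbf b$ under $\mathrm{PGL}_2(\F_p)$, and put $\mathsf E_j(B)=\sum_{\mathbf b}\nu(\mathbf b)$.
Let $M_k(B)$ be the number of $\sigma\in\mathrm{PGL}_2(\F_p)$ with $|B\cap\sigma^{-1}(B)|\ge k$. Then
\begin{equation}\label{f:dyadic}
\mathsf E_j(B)\ll_j\sum_{k=3\cdot2^i\le|B|}k^jM_k(B).
\end{equation}

\begin{lemma}\label{l:five}
Let $B\subseteq\F_p$ and $3\le|B|\le n\le p^{1/4}$.
Then $M_k(B)\ll n^6k^{-5}\log^3n$ for $k\ge3$, and $\mathsf E_5(B)\ll n^6\log^4n$.
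\end{lemma}

\begin{proof}
A M\"obius map is determined by three of its values, so $M_k(B)\le n^6$. We may therefore assume that $k$ is large and $k\le n$.
Fix $\beta\in\F\setminus\F_p$ and put $B'=\{(b-\beta)^{-1}:b\in B\}$.
Since $\sigma(\infty)\ne\beta$, we can write
\begin{equation}\label{f:chart}
\frac1{\sigma(x)-\beta}=\frac{g_1x+g_2}{x+g_3},\qquad g\in\F^3.
\end{equation}
Apply Theorem \ref{t:rich} with $s=3$, $\cP=B\times B'$ and $m=n^2$.
Condition \eqref{f:cond} holds because $n^4\le p$.
The bound for $\mathsf E_5(B)$ follows from \eqref{f:dyadic}.
\end{proof}

The next proposition is Rudnev's argument \cite{Ru}, now carried out in $\F_p$.

\begin{proposition}\label{p:24/11}
Let $B\subseteq\F_p$ and $5\le n=|B|\le p^{1/4}$. Then $|C[B]|^{11/6}\gg n^4\log^{-4}n$.
\end{proposition}

\begin{proof}
Put $C=C[B]$ and $N=|C|$. We may assume that $N\le p^{3/4}$.
Each class of quintuples of distinct elements of $B$ has a unique representative $(\infty,0,1,x,y)$.
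Let $\cS$ be the set of the resulting pairs $(x,y)$.
By the Cauchy--Schwarz inequality and Lemma \ref{l:five},
$$
|\cS|\gg n^{10}/\mathsf E_5(B)\gg n^4\log^{-4}n.
$$
For $(x,y)\in\cS$ the numbers $x$, $y$, $x/y=[\infty,0,y,x]$ and $(1-x)/(1-y)=[\infty,1,y,x]$ belong to $C$.
There are at least $|\cS|^2/N$ triples $(x,y,y')$ with $(x,y),(x,y')\in\cS$.
Each of them gives a different incidence between the point $(u,v)=(x/y,(1-x)/(1-y'))$ of $C\times C$ and the line $yu+(1-y')v=1$.
There are at most $N^2$ such lines, so Theorem \ref{t:Lewko} yields $|\cS|^2/N\ll N^{8/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sets}]
We may assume that $|A|$, and hence $p$, is large.
Take $B\subseteq A$ of size $\min\{|A|,\lfloor p^{1/4}\rfloor\}$.
Proposition \ref{p:24/11} and \eqref{f:C} give $|B|^4\log^{-4}|B|\ll|\G|^{11/9}<p^{11/12}$.
Thus $|B|<\lfloor p^{1/4}\rfloor$, so $B=A$, and the theorem follows.
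\end{proof}

\section{The proof of the main result}\label{s:main}

A subgroup $A$ has at most $|A|^6$ classes of $7$--tuples, since it acts on itself by dilations.
The set in the next proposition has essentially the largest possible number of them.

\begin{proposition}\label{p:seven}
Let $A\subseteq\F_p^*$ be a subgroup of order $n$, where $6\le n\le p^{1/4}$, and let $B=\{a+a^{-1}:a\in A\}$.
Then $\mathsf E_7(B)\ll n^7\log^5n$.
\end{proposition}

\begin{proof}
By \eqref{f:dyadic} it suffices to show that $M_k(B)\ll n^7k^{-7}\log^4n$ for $3\le k\le n$.
For $k\le\sqrt n$ this follows from Lemma \ref{l:five}. So let $k>\sqrt n$, with $n$ large.

Choose $A_0\subseteq A$ with $|A_0|\ge n/2$ whose elements have distinct squares.
For each $\sigma$ counted by $M_k(B)$ and each $\tau\in A_0$ consider, in the notation of \eqref{f:chart}, the function
$$
\phi(x)=\frac1{\sigma\bigl(\tau x+(\tau x)^{-1}\bigr)-\beta}
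=\frac{g_1(\tau^2x^2+1)+g_2\tau x}{\tau^2x^2+1+g_3\tau x}.
$$
The solutions of $\phi(x')=\phi(x)$ are $x'=x$ and $x'=\tau^{-2}x^{-1}$.
Hence $\phi$ determines $\tau$, and then $\sigma$.
If $b=a+a^{-1}$ and $\sigma(b)\in B$, then $\phi$ passes through a point of $A\times B'$ with first coordinate $a/\tau$.
So each $\phi$ passes through at least $k$ points of $A\times B'$.

Apply Theorem \ref{t:rich} with $s=4$, the parameters $(g_1,g_2,g_3,\tau)$ and $m=n^2$.
Condition \eqref{f:cond} holds because $pk^5\ge n^{13/2}$.
We obtain $nM_k(B)\ll n^8k^{-7}\log^4n$, as required.
\end{proof}

We turn to upper bounds for the number of classes.
The first inequality of the next lemma is the argument of \cite{Sh}. The second is a local version of it for sparse graphs.

\begin{lemma}\label{l:triangles}
Let $Y,C\subseteq\F_p$ and $2\le|Y|\ll\sqrt p$.
Consider a graph on $Y$ with all degrees at most $d$.
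Let $\cT$ be a set of ordered triangles $(w_1,w_2,w_3)$ of this graph such that $(w_3-w_1)/(w_2-w_1)\in C$. Then
\begin{align}
|\cT|^2&\ll|C|\,|Y|^4\log|Y|,\label{f:global}\\
|\cT|^6&\ll|C|\,|Y|^6d^{10}\log|Y|.\label{f:local}
\end{align}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, at least $|\cT|^2/|C|$ pairs of triangles $w,w'\in\cT$ have the same ratio.
For such a pair the three points $(w_i,w_i')\in Y\times Y$ are distinct and collinear.
So \eqref{f:global} follows from Corollary \ref{c:T}.

To prove \eqref{f:local} we may assume that $2\le d\le|Y|$.
Put $\lambda=|\cT|/(4d|Y|)$, and call an edge \emph{heavy} if its ends have at least $\lambda$ common neighbours.
There are at most $d|Y|$ ordered edges.
Hence both $w_1w_2$ and $w_1w_3$ are heavy for at least half of the triangles in $\cT$.

For $P=(w,w')\in Y\times Y$, let $R(P)$ be the product of the neighbourhoods of $w$ and $w'$.
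Then $|R(P)|\le d^2$, and $Q\in R(P)$ if and only if $P\in R(Q)$.
For a line $\ell$ through $P$, let $S(P,\ell)$ be the set of points $(v,v')\in\ell$ such that $wv$ and $w'v'$ are heavy edges.
Applying the first paragraph to the triangles with two heavy edges at $w_1$, we get
\begin{equation}\label{f:flags}
\sum_{P}\sum_{\ell\ni P}|S(P,\ell)|^2\ge\frac{|\cT|^2}{4|C|}.
\end{equation}
Every $P'\in S(P,\ell)$ satisfies $|R(P)\cap R(P')|\ge\lambda^2$.
Thus $\sum_{Q\in R(P)}|S(P,\ell)\cap R(Q)|\ge\lambda^2|S(P,\ell)|$, and by the Cauchy--Schwarz inequality
$$
\sum_{Q\in R(P)}|S(P,\ell)\cap R(Q)|^2\ge\lambda^4d^{-2}|S(P,\ell)|^2.
$$
Sum this over $P$ and $\ell$.
For each fixed $Q$, the left--hand side counts some of the collinear triples $(P,P',P'')$ in $R(Q)$ with $P\ne P'$, each at most once.
By Corollary \ref{c:T} and \eqref{f:flags},
$$
\lambda^4d^{-2}|\cT|^2|C|^{-1}\ll|Y|^2d^4\log|Y|.
$$
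Substituting the value of $\lambda$ gives \eqref{f:local}.
\end{proof}

\begin{proposition}\label{p:56/25}
Let $B\subseteq\F_p$ and $n=|B|\ge7$.
Suppose that $\mathsf E_7(B)\ll n^7\log^5n$ and $|C[B]|\ll\sqrt p$.
Then $|C[B]|\gg_\eps n^{56/25-\eps}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
Put $N=|C[B]|\le n^4$, and assume that $n$ is large in terms of $\eps$.
In this proof $a\lesssim b$ means that $a\ll_\eps n^{O(\eps)}b$, with an absolute constant in the exponent.

We first pass to a regular family of tuples.
The number $\nu(\mathbf b)$ depends only on the underlying set of $\mathbf b$, and $1\le\nu(\mathbf b)\le n^3$.
Colour the subsets of $B$ of sizes $4$, $5$ and $6$ by $\lfloor\log\nu/(\eps\log n)\rfloor$. This uses $O_\eps(1)$ colours.
Call a $7$--subset \emph{homogeneous} if, for each $j=4,5,6$, all its $j$--subsets have the same colour.
By Ramsey's theorem there is $n_0=n_0(\eps)$ such that every $n_0$--subset of $B$ contains a homogeneous $7$--subset.
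By double counting there are $\gg_\eps n^7$ homogeneous subsets.
By the bound for $\mathsf E_7(B)$, only $O(n^{7-\eps}\log^5n)$ of them have $\nu>n^\eps$.

The pigeonhole principle now gives a family $\mathcal B$ of $\gg_\eps n^7$ subsets of size $7$, and numbers $\nu_4,\nu_5,\nu_6$ and $\nu_7=1$, with the following property.
For $4\le j\le7$, every $j$--subset of a member of $\mathcal B$ satisfies $\nu_j\le\nu\le n^\eps\nu_j$.
Put also $\nu_3=n^3$.

For $0\le i\le4$, let $\cS_i$ be the set of $(x_1,\dots,x_i)$ such that $(\infty,0,1,x_1,\dots,x_i)$ is equivalent to a tuple of distinct elements of some member of $\mathcal B$.
These sets are invariant under permutations of coordinates, and deleting a coordinate maps $\cS_i$ into $\cS_{i-1}$.
An element of $\cS_{i-1}$ is represented by at most $n^\eps\nu_{i+2}$ tuples from $B$, and each of these has at most $n$ extensions.
An element of $\cS_i$ is represented by at least $\nu_{i+3}$ tuples.
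Therefore each element of $\cS_{i-1}$ has at most
$$
d_i=n^{1+\eps}\nu_{i+2}/\nu_{i+3}
$$
extensions in $\cS_i$.
We have $d_1d_2d_3d_4=n^{7+4\eps}$ and $|\cS_4|\gg_\eps n^{7-\eps}$.
Since $|\cS_4|\le d_4|\cS_3|\le d_2d_3d_4|\cS_1|$, it follows that
\begin{equation}\label{f:regular}
d_1d_2d_3\lesssim|\cS_3|,\qquad d_1\lesssim|\cS_1|\le N.
\end{equation}

If $(w_1,w_2,w_3)\in\cS_3$, then $(w_3-w_1)/(w_2-w_1)=[\infty,w_1,w_2,w_3]\in C[B]$.
Applying \eqref{f:global} to the complete graph on $\cS_1$, we get $|\cS_3|\lesssim N^{1/2}d_1^2$. By \eqref{f:regular},
\begin{equation}\label{f:d2d3}
d_2d_3\lesssim N^{1/2}d_1\lesssim N^{3/2}.
\end{equation}

Now fix $x\in\cS_1$ and put $Y=\{w:(x,w)\in\cS_2\}$. Join $w,w'\in Y$ if $(x,w,w')\in\cS_3$.
Then $|Y|\le\min\{d_2,N\}$, and all degrees are at most $d_3$.
Lemma \ref{l:triangles} applies to the set of triples $(w_1,w_2,w_3)$ with $(x,w_1,w_2,w_3)\in\cS_4$.
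Summing each of its two bounds over $x$, we obtain
$$
n^7\lesssim N^{3/2}d_2^2\qquad\text{and}\qquad n^7\lesssim N^{7/6}d_2d_3^{5/3}.
$$
Multiply the first inequality by the cube of the second and use \eqref{f:d2d3}:
$$
n^{28}\lesssim N^5(d_2d_3)^5\lesssim N^{25/2}.
$$
As $\eps$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $|A|$ is large. Then $|A|\le p^{1/4}$ by Theorem \ref{t:sets}.
Fix $a_0\in A\setminus\{1\}$. For $a\in A$ both $a_0-1$ and $aa_0-a$ lie in $\xi\G$, so $A\subseteq\G$.

Put $B=\{a+a^{-1}:a\in A\}$. Then $|A|/2\le|B|\le|A|$, and the identity
$$
(a_1+a_1^{-1})-(a_2+a_2^{-1})=\frac{(a_1-a_2)(a_1a_2-1)}{a_1a_2}
$$
shows that $B-B\subseteq\xi^2\G\sqcup\{0\}$. So \eqref{f:C} holds for $B$.
By Propositions \ref{p:seven} and \ref{p:56/25},
$$
|A|^{56/25-\eps}\ll_\eps|C[B]|\ll|\G|^{2/3}.
$$
It remains to note that $\frac23\cdot\frac{25}{56}=\frac{25}{84}$.
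\end{proof}

\section{Almost all primes and concluding remarks}\label{s:aa}

To prove Theorem \ref{t:aa} we apply a counting argument of Matthews \cite{Ma} and of Erd\H os and Murty \cite{EM} to cyclotomic numbers.
Each possible order of $A$ will exclude few primes, and Theorem \ref{t:main} limits the number of possible orders.
With the exponent $1/3$ the resulting bound would be trivial.

\begin{proof}[Proof of Theorem \ref{t:aa}]
Fix $n>30$ and put $\zeta=\exp(2\pi i/n)$.
The numbers $1-\zeta^j$, $0<j<n$, generate a multiplicative group of rank at least $\varphi(n)/2-1$, see \cite[Theorem 8.3]{Wa}.
So for $1\le r\le\varphi(n)/2-2$ we can choose multiplicatively independent $u_1,\dots,u_r$ among the ratios $(1-\zeta^j)/(1-\zeta)$.

Put $H=\lfloor Q^{3/(4r)}\rfloor$.
For a nonzero $\mathbf h\in\mathbb Z^r$ with all $|h_i|\le H$, write $u_1^{h_1}\cdots u_r^{h_r}$ as a quotient of two products of at most $rH$ numbers $1-\zeta^j$.
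Let $\alpha_{\mathbf h}\in\mathbb Z[\zeta]$ be the difference of these two products.
Then $\alpha_{\mathbf h}\ne0$, and all its conjugates have modulus at most $2^{rH+1}$.
Let $\Pi$ be the product of all $\alpha_{\mathbf h}$.

Suppose that a prime $p\le Q$ admits subgroups $A,\G$ satisfying \eqref{f:incl} with $|A|=n$ and $|\G|<p^{3/4}$.
Then $n$ divides $p-1$, so $p$ splits completely in $\mathbb Z[\zeta]$.
Modulo any prime $\mathfrak p$ above $p$, the number $\zeta$ generates $A$, and hence all $u_i$ lie in $\G$.
Since $(H+1)^r>|\G|$, the pigeonhole principle shows that $\mathfrak p$ divides some $\alpha_{\mathbf h}$.
Thus $p$ divides $\Pi$.
Taking norms, we see that the product of all such primes is at most $2^{(rH+1)(2H+1)^r}$. So their number is
$$
O_r\bigl(Q^{\frac34(1+\frac1r)}\bigr).
$$

By Theorem \ref{t:main}, only $n\ll_\eps Q^{25/112+\eps/2}$ can occur.
For all but $O_\eps(1)$ values of $n$ we may take $r=\lceil2/\eps\rceil$, and these values exclude $O_\eps(Q^{109/112+\eps})$ primes in total.
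The remaining $n>30$ satisfy $\varphi(n)\ge12$.
For them we take $r=4$, and they exclude $O_\eps(Q^{15/16})$ primes.
\end{proof}

We finish with the limits of the method.
Since $|C[B]|\le|B|^4$, a lower bound for the number of cross--ratios combined with Lemma \ref{l:GV} cannot give an exponent below $1/6$.
The bound $|A|\le|\G|^{o(1)}$ for all primes therefore needs a different idea.

For $|\G|\ge p^{3/4}$, Weil's bound gives $|\G\cap(1-\G)|\ll|\G|^2/p$.
The proof of Theorem \ref{t:sets} then yields
$$
|A|\ll_\eps(|\G|^2/p)^{11/24+\eps}\qquad\text{for }p^{3/4}\le|\G|\le p^{17/22-\eps}
$$
and any set $A$ satisfying \eqref{f:incl}.
In this range it improves the second part of Theorem \ref{t:Sh}, which has $1/2$ in place of $11/24$.
We claim nothing new for larger $\G$, such as the group of quadratic residues.

\end{document}
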